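\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newenvironment{romanenum}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\scrF}{\mathscr F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
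\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{An Optimal Classification of Modular Curves of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabiyik showed that the modular curves $X_G$ over $\QQ$ of a given genus lie in finitely many computable families of abelian twists, and used these families to compute models. We prove sharp forms of both results. The least number of families covering the modular curves of genus at most $g$ is $g^{(\alpha+o(1))\log g/\log\log g}$ with $\alpha=(3-2\sqrt2)/4$, and a list of this size can be computed in time of the same form. The full list of Karabiyik's families grows with the larger constant $(5-\sqrt{21})/8$. We also give a deterministic algorithm, with no precomputation, that finds a model of $X_G$ in time polynomial in the genus and the \emph{logarithm} of the level. It takes the modulus in factored form. We show that without the factorization the problem is at least as hard as factoring integers $p_1p_2\equiv 2\pmod 3$.
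\end{abstract}
\maketitle

\section{Introduction}

The torsion points of an elliptic curve $E/\QQ$ give a representation $\Gal(\overline\QQ/\QQ)\to\GL_2(\Zhat)$, and Mazur's Program B asks for a description of its possible images. The problem is governed by the \textsf{modular curves} $X_G$ over $\QQ$, where $G$ runs over the open subgroups of $\GL_2(\Zhat)$ with $\det(G)=\Zhat^\times$ and $-I\in G$. Infinitely many of these curves can have the same genus. Building on work of Zywina \cites{Z1,Z2}, Karabiyik \cite[Theorems 1.1 and 1.5]{Kar} proved that those of a fixed genus fall into finitely many effectively computable families of twists, and gave an algorithm that finds a model of $X_G$ by twisting a precomputed member of its family.

Neither the number of families nor the running times are estimated in \cite{Kar}. We determine how many families are needed, list them in optimal time, and compute individual models in polynomial time. Put
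\[
\lambda(x)=\frac{(\log x)^2}{\log\log x},\qquad \alpha=\frac{3-2\sqrt2}{4}=0.04289\ldots,\qquad \beta=\frac{5-\sqrt{21}}{8}=0.05217\ldots.
\]
Here is a first form of our result.

\begin{thm}\label{T:simple}
As $g\to\infty$, the modular curves of genus at most $g$ lie in $\exp((\alpha+o(1))\lambda(g))$ families of $\QQ^{\rm ab}$-twists. The constant $\alpha$ is best possible: for each $\varepsilon>0$ there are infinitely many $g$ for which more than $\exp((\alpha-\varepsilon)\lambda(g))$ modular curves of genus exactly $g$ are pairwise non-isomorphic over $\CC$.
\end{thm}

\subsection{Families and maximal families}
An open subgroup $\calG\subseteq\GL_2(\Zhat)$ is \textsf{agreeable} if it has full determinant, contains the scalars, and its level has the same odd prime divisors as the level of $\calG\cap\SL_2(\Zhat)$. Take such a $\calG$ and a group $B\ni -I$ with $[\calG,\calG]\subseteq B\subseteq\calG\cap\SL_2(\Zhat)$. Let $\scrF(\calG,B)$ be the set of open subgroups $G\subseteq\calG$ with full determinant and $G\cap\SL_2(\Zhat)=B$. A \textsf{family} is a nonempty set of this form, indexed by its pair $(\calG,B)$. If $G$ is one member, then the curves in the family are the twists of $X_G$ by the continuous homomorphisms $\Gal(\QQ^{\rm ab}/\QQ)\to\calG/G$; see \cite[\S\S4, 6]{Kar}. They have a common genus, and the groups have a common index.

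\begin{defn}
The family $\scrF(\calG,B)$ is \textsf{maximal} if no subgroup $\calG'\supsetneq\calG$ of $\GL_2(\Zhat)$ satisfies $[\calG',\calG']\subseteq B$.
\end{defn}

Every $G$ lies in a maximal family (Lemma \ref{L:cover}). Let $F(g)$, $F_{\max}(g)$ and $F_{\rm agr}(g)$ be the numbers of families, maximal families and agreeable groups of genus at most $g$, up to conjugacy. For instance, $F(24)=166141$ and $F_{\rm agr}(24)=95981$ by \cite[Table 1]{Kar}. Let $F_\CC(g)$ be the number of $\CC$-isomorphism classes of modular curves of genus at most $g$. Any classification by twists, abelian or not, needs at least $F_\CC(g)$ families.

\begin{thm}\label{T:count}
As $g\to\infty$,
\[
\log F_\CC(g)\sim\log F_{\max}(g)\sim\log F_{\rm agr}(g)\sim\alpha\lambda(g)\qquad\text{and}\qquad\log F(g)\sim\beta\lambda(g).
\]
The same formulas hold if the genus is replaced throughout by the gonality over $\CC$.
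\end{thm}

Thus the list of all families has length $F_{\max}(g)^{\beta/\alpha+o(1)}$, where $\beta/\alpha=1.216\ldots$. Almost all of it is redundant.

\subsection{Algorithms}
Running times are measured in bit operations.

\begin{thm}\label{T:list}
There is a deterministic algorithm that, given $g$, lists the maximal families of genus at most $g$ up to conjugacy, each with a member $G$ and a projective model of $X_G$, in time $\exp((\alpha+o(1))\lambda(g))$.
\end{thm}

By Theorem \ref{T:count}, no classification can be written down with a smaller constant. In particular, a complete table of families has size superpolynomial in $g$. For a single curve no table is needed.

\begin{thm}\label{T:model}
There is a deterministic algorithm with the following specification. The input is an integer $N$ with its prime factorization, generators $h_1,\dots,h_s$ of a subgroup $G\subseteq\GL_2(\ZZ/N\ZZ)$ with full determinant and $-I\in G$, and an upper bound $g$ for the genus of $X_G$. The output is a set of quadrics over $\QQ$ that define a model of $X_G$ in $\PP^r_\QQ$ on which $j=x_1/x_0$, where $r$ is at most twice the index of $G$. The running time is polynomial in $g$, $s$ and $\log N$.
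\end{thm}

The factorization cannot be dispensed with unless there is a breakthrough in factoring.

\begin{prop}\label{P:hard}
Suppose that Theorem \ref{T:model} holds for $g=0$ without the factorization in the input. Then every product of two primes that is congruent to $2$ modulo $3$ can be factored in probabilistic polynomial time.
\end{prop}

We obtain asymptotic formulas only for the logarithms of the counting functions. We have not optimized the polynomial in Theorem \ref{T:model}, and the algorithms have not been implemented.

\subsection{Example: curves above $X_0(N)$}\label{SS:example}
Let $q\ge5$ be a prime and let $N=p_1\cdots p_t$ be a product of distinct primes congruent to $1$ modulo $q$. Identify $(\ZZ/N\ZZ)^\times$ modulo $q$-th powers with $\FF_q^t$. For a subspace $V\subseteq\FF_q^t$, let $\calG_V\subseteq\GL_2(\Zhat)$ consist of the matrices congruent modulo $N$ to some $\begin{psmallmatrix}a&b\\0&d\end{psmallmatrix}$ with the class of $a/d$ in $V$. Put $B_V=\calG_V\cap\SL_2(\Zhat)$.

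The group $\calG_V$ contains the scalars, and it has full determinant because $q$ is odd. Both $\calG_V$ and $B_V$ have level $N$. So $\calG_V$ is agreeable, and its index is
\begin{equation}\label{E:index}
q^{\operatorname{codim}V}\prod_{i=1}^t(p_i+1).
\end{equation}
Whenever $V\subseteq V'$, we have $[\calG_{V'},\calG_{V'}]\subseteq B_V$ and $\calG_V\in\scrF(\calG_{V'},B_V)$. Hence subspaces give curves, while flags $V\subseteq V'$ give families. This is the source of the two constants $\alpha$ and $\beta$.

\subsection{Related results}
Agreeable groups and the sets $\scrF(\calG,B)$ were introduced by Zywina \cite{Z1}, and the finiteness of agreeable groups of bounded genus comes from \cite{Z2}. Rakvi \cite{Rak} classified the modular curves isomorphic to $\PP^1_\QQ$ by families of twists. Derickx, Hashimoto, Najman and Shnidman \cite{DHNS} use such families to study rational points.

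The constant $\alpha$ is due to Goldfeld, Lubotzky and Pyber \cite{GLP}. Sharpening work of Lubotzky \cite{Lub}, they proved that $\SL_2(\ZZ)$ has $\exp((\alpha+o(1))\lambda(x))$ congruence subgroups of index at most $x$. This already gives the upper bound for $F_\CC(g)$. It does not count families, since one congruence subgroup can underlie a great many of them. We follow the plan of \cite{GLP}, which is to reduce to an extremal problem on abelian groups and to get lower bounds from the Bombieri--Vinogradov theorem. We have to solve the extremal problem for flags, and to show that few maximal families share the same $B$. Our use of Sylow bases follows Pyber \cite{Pyb}.

As described in \cite{Z1} and \cite{Kar}, the existing algorithms for models compute in $\QQ(\zeta_N)$, whose degree is exponential in $\log N$. Like them, we use products of Eisenstein series \cite{KM}, and the idea of twisting from a small level is that of \cite{Rak} and \cite{Kar}. We avoid $\QQ(\zeta_N)$ by building the splitting field of the twist from Jacobi sums. Computing Jacobi sums by lattice reduction goes back to Buhler and Koblitz \cite{BK} and van Wamelen \cite{vW}. To get a running time that is also polynomial in the order of the characters, we use the algorithm of Gentry and Szydlo \cite{GS} in the deterministic form due to Lenstra and Silverberg \cite{LS}.

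\subsection{Notation}
The letters $p$ and $q$ denote primes. We write $H(M)$ for the image of a matrix group $H$ modulo $M$, and $[a,b]=aba^{-1}b^{-1}$. The automorphism of a cyclotomic field that raises roots of unity to the power $u$ is $\sigma_u$. Given a parameter $x\to\infty$, we put $L=\log x$ and $\ell=\log L$, so that $\lambda(x)=L^2/\ell$. A quantity is \textsf{small} if it is at most $\exp(o(\lambda(x)))$, uniformly in all other data. An integer of size $x^{O(1)}$ has $t=O(L/\ell)$ distinct prime factors, and then $\exp(O(t^2))$ is small.

\subsection{Overview of the paper}
In \S\ref{S:agreeable} we place each family inside a finite solvable group. In \S\ref{S:flags} we count flags in abelian groups, and in \S\ref{S:torus} we reduce the solvable case to the abelian one. Theorems \ref{T:simple} and \ref{T:count} are proved in \S\ref{S:count}. In \S\ref{S:fields} we construct abelian number fields in polynomial time, and \S\ref{S:algorithm} contains the algorithms.

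\section{Agreeable Subgroups}\label{S:agreeable}

Let $X_G$ be a modular curve of genus $g_G$ and complex gonality $\gamma_G$. Put $B=G\cap\SL_2(\Zhat)$ and $n=[\GL_2(\Zhat):G]=[\SL_2(\Zhat):B]$. The genus formula, the $j$-map, Riemann--Roch and Abramovich's bound $\gamma_G\ge 7n/800$ \cite{Abr} give
\begin{equation}\label{E:genus}
g_G\le \tfrac{n+6}{12}\le n,\qquad \gamma_G\le n\le115\gamma_G\le115(g_G+1).
\end{equation}
There is an absolute constant $c_0$ such that $B$ has level at most $c_0n$ \cite[Lemma 1.1]{GLP}.

\begin{lemma}\label{L:cover}
The group $G$ lies in a maximal family.
\end{lemma}
\begin{proof}
Choose $\calG\supseteq G$ maximal subject to $[\calG,\calG]\subseteq B$. By \cite[Proposition 8.1]{Z1}, every open subgroup with full determinant lies in an agreeable group with the same commutator subgroup. So $\calG$ is agreeable, and $G\in\scrF(\calG,B)$.
\end{proof}

We recall Dickson's classification for $p\ge5$ \cite[\S2]{Ser}. A subgroup of $\GL_2(\FF_p)$ of order divisible by $p$ contains $\SL_2(\FF_p)$ or lies in a Borel subgroup. A subgroup of order prime to $p$ lies in the normalizer of a Cartan subgroup or has projective image $A_4$, $S_4$ or $A_5$. We also use that there is an absolute constant $r_0$ such that every subgroup of every $\GL_2(\ZZ/p^a\ZZ)$ is generated by $r_0$ elements. This follows from the classification, because every subgroup of the kernel of reduction modulo $p$ (modulo $4$ if $p=2$) is generated by four elements \cite[Theorems 3.8 and 5.2]{DDMS}.

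\begin{defn}
A \textsf{container} of modulus $M$ is a subgroup $R=\prod_{p^a\|M}R_p$ of $\GL_2(\ZZ/M\ZZ)$, where each $R_p\subseteq\GL_2(\ZZ/p^a\ZZ)$ is solvable and contains the scalars.
\end{defn}

There are at most $M^{4r_0}$ containers of modulus $M$.

\begin{lemma}\label{L:container}
Let $\scrF(\calG,B)$ be a family, let $m$ be the level of $B$, and put $M=24m$. Then the level of $\calG$ divides $M$, and $\calG(M)$ lies in a container.
\end{lemma}
\begin{proof}
For the first claim, compare \cite[Lemma 5.1]{Z2}. As $\calG$ is agreeable, it contains $\prod_{p\nmid M}\GL_2(\ZZ_p)$. If $h\in\prod_{p\mid M}\GL_2(\ZZ_p)$ is congruent to $I$ modulo $M$, then $\det h=z^2$ with $z\equiv1\pmod{12m}$. So $z^{-1}h\in B$ and $h\in\calG$.

For $p^a\|M$ let $R_p=\calG(p^a)$. We show that $R_p$ is solvable, which is automatic for $p\le3$. For $p\ge5$, the projective image of $\calG(p)$ has a subgroup of index $2$ because the determinant is full, so it is not $A_5$. Hence the only possible nonabelian composition factor of $R_p$ is $\PSL_2(\FF_p)$.

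Suppose that this factor occurs. Let $H\subseteq R_p$ be the kernel of $\calG(M)\to\calG(M/p^a)$. The group $\calG(M/p^a)$ is a subdirect product of the $R_{p'}$ with $p'\ne p$, so $\PSL_2(\FF_p)$ is not one of its composition factors. Therefore it is a composition factor of $H$, and $H(p)\supseteq\SL_2(\FF_p)$. Then $[H,H]$ surjects onto $\SL_2(\FF_p)$, so it equals $\SL_2(\ZZ/p^a\ZZ)$ by \cite[IV, \S3.4, Lemma 3]{Ser2}. Since $[H,H]\subseteq B(M)$, the level of $B$ is prime to $p$. This contradicts $p\mid m$.
\end{proof}

\section{Flags in Abelian Groups}\label{S:flags}

For $0<\kappa\le1$ and $\sigma\ge0$ we have
\begin{equation}\label{E:max}
\frac{\sigma(1-\kappa\sigma)}{4(1+\sigma)}=\frac14\Big(1+2\kappa-\kappa(1+\sigma)-\frac{1+\kappa}{1+\sigma}\Big)\le c(\kappa):=\frac{1+2\kappa-2\sqrt{\kappa(1+\kappa)}}{4},
\end{equation}
with equality at $\sigma=\sqrt{1+1/\kappa}-1$. Note that $c(1)=\alpha$ and $c(3/4)=\beta$. The first bound below is a variant of \cite[Theorem 5]{GLP}.

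\begin{prop}\label{P:flags}
Let $\calP$ be a finite set of primes and let $A=\prod_{p\in\calP}A_p$, where $A_p$ is cyclic of order dividing $p^2-1$. Consider the subgroups $B\subseteq A$ with
\begin{equation}\label{E:budget}
[A:B]\prod_{p\in\calP}p\le x.
\end{equation}
There are at most $\exp((\alpha+o(1))\lambda(x))$ such subgroups, and at most $\exp((\beta+o(1))\lambda(x))$ chains of subgroups $B\subseteq H\subseteq A$ with $B$ of this kind. The bounds are uniform in $\calP$ and $A$.
\end{prop}
\begin{proof}
We may assume that $\prod p\le x$, so that $|A|\le x^2$. Put $t=|\calP|$ and write $A$ additively. For a prime power $Q=q^j$, let $\Lambda(Q)=\log q$ and $r_Q=\dim_{\FF_q}q^{j-1}A/q^jA$. Thus $r_Q$ is the number of $p\in\calP$ for which $Q$ divides $|A_p|$, and $\log|A|=\sum r_Q\Lambda(Q)$. Define $b_Q\le h_Q\le r_Q$ in the same way from $B$ and $H$.

\emph{Step 1: reduction to a quadratic form.} By Birkhoff's formula \cite{But}, the number of subgroups $H$ with given invariants $(h_Q)$ is
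\[
\prod_{Q=q^j}q^{h_{qQ}(r_Q-h_Q)}\binom{r_Q-h_{qQ}}{h_Q-h_{qQ}}_{\!q}\le|A|^2\prod_{Q=q^j}q^{h_Q(r_Q-h_Q)}.
\]
Here we used that $\binom ab_q\le4q^{b(a-b)}$ and that at most $\log_2|A|$ of the $r_Q$ are nonzero. There are at most $\prod(r_Q+1)\le|A|$ possibilities for $(h_Q)$. The same bounds apply to $B$ inside $H$. With $k_Q=r_Q-b_Q$, we have
\[
h_Q(r_Q-h_Q)+b_Q(h_Q-b_Q)=b_Qk_Q+(h_Q-b_Q)(r_Q-h_Q)\le k_Q(r_Q-\tfrac34k_Q).
\]
It therefore suffices to prove, for $\kappa=1$ and $\kappa=3/4$, that \eqref{E:budget} implies
\[
S:=\sum_Qk_Q(r_Q-\kappa k_Q)\Lambda(Q)\le(c(\kappa)+o(1))L^2/\ell.
\]

\emph{Step 2: popular prime powers.} Fix $0<\varepsilon<1$, and call $Q$ \emph{popular} if $r_Q\ge\varepsilon L/\ell$. Since $\sum k_Q\Lambda(Q)=\log[A:B]\le L$, the other $Q$ contribute at most $\varepsilon L^2/\ell$ to $S$. We may assume that some $Q$ is popular. Put
\[
U=\sum_{Q\text{ popular}}r_Q\Lambda(Q),\qquad K=\sum_{Q\text{ popular}}k_Q\Lambda(Q),\qquad\sigma=K/U\in[0,1].
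\]
Let $D$ be the least common multiple of the popular $Q$, and let $u_p=\gcd(|A_p|,D)$. A prime power dividing a popular one is popular. Hence $U=\sum_p\log u_p$ and $\log D=\sum_{Q\text{ popular}}\Lambda(Q)\le2\ell/\varepsilon$.

We have $p^2\equiv1\pmod{u_p}$. Since $D\le L^{2/\varepsilon}$, the divisor bound shows that there are only $L^{o(1)}$ pairs consisting of a divisor $u$ of $D$ and a square root of $1$ modulo $u$. So at most $L^{1-\varepsilon+o(1)}$ primes $p\in\calP$ satisfy $p\le u_pL^{1-\varepsilon}$. The sum of $\log u_p+\ell$ over these primes is $o(L)$. Every other $p\in\calP$ has $\log p\ge\log u_p+(1-\varepsilon)\ell$. Taking logarithms in \eqref{E:budget}, we obtain
\begin{equation}\label{E:constraint}
(1+\sigma)U+(1-\varepsilon)t\ell\le(1+o(1))L.
\end{equation}

\emph{Step 3: optimization.} We have $0\le k_Q\le r_Q\le t$. By Cauchy--Schwarz, the popular $Q$ contribute to $S$ at most
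\[
t\sum_{Q\text{ popular}}\Big(k_Q-\kappa\frac{k_Q^2}{r_Q}\Big)\Lambda(Q)\le t\Big(K-\kappa\frac{K^2}U\Big)=tU\sigma(1-\kappa\sigma).
\]
The product of the two terms on the left of \eqref{E:constraint} is at most $(1+o(1))L^2/4$. With \eqref{E:max}, this gives $S\le\big(c(\kappa)/(1-\varepsilon)+\varepsilon+o(1)\big)L^2/\ell$. Now let $\varepsilon\to0$.
\end{proof}

\section{Subgroups of a Container}\label{S:torus}

In this section we fix a container $R$ of modulus $M\le24c_0x$. Let $t$ be the number of primes dividing $M$.

\subsection{The torus}
Let $p\ge5$ divide $M$. By Dickson's classification, the Sylow $p$-subgroup of $R_p$ is normal. Let $C_p$ be a complement to it. The group $C_p$ embeds in $\GL_2(\FF_p)$ and contains the scalars of order prime to $p$. If its image normalizes a Cartan subgroup, let $T_p\subseteq C_p$ be the preimage of that Cartan subgroup. Otherwise its projective image is $A_4$ or $S_4$, and we let $T_p$ be the group of scalars in $C_p$.

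In both cases $T_p$ is an abelian normal subgroup of $C_p$ with at most two generators. The quotient $C_p/T_p$ has order dividing $24$ and exponent dividing $12$, and it acts on $T_p$ through a group of order at most $2$. Put
\[
T=\prod_{p\mid M,\ p\ge5}T_p,\qquad A=T\cap\SL_2(\ZZ/M\ZZ).
\]
Then $A$ is a group as in Proposition \ref{P:flags}, with $\calP$ the set of primes $p\ge5$ dividing $M$.

A \textsf{Sylow basis} of a finite solvable group is a set of pairwise permutable Sylow subgroups, one for each prime. Choose a Sylow basis $(S_{p,q})_q$ of each $R_p$, with $S_{p,q}\subseteq C_p$ when $p\ge5$ and $q\ne p$. The groups $S_q=\prod_pS_{p,q}$ form a Sylow basis of $R$. The group $W_q=T\cap S_q$ is the Sylow $q$-subgroup of $T$, and it is normal in $S_q$.

Call $H\subseteq R$ \textsf{aligned} if $H\cap S_q$ is a Sylow $q$-subgroup of $H$ for every $q$. An aligned group is generated by these intersections, and its normal subgroups are aligned. By P.~Hall's theorems, a Sylow basis of a subgroup extends to one of $R$, and all Sylow bases of $R$ are conjugate \cite[Chapter I, \S4]{DH}. So every subgroup of $R$ has an aligned conjugate. Since $|R|$ is small, it will suffice to count aligned groups.

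\begin{lemma}\label{L:aligned}\leavevmode
\begin{romanenum}
\item The number of tuples of groups $(V_q)_q$ with $W_q\subseteq V_q\subseteq S_q$ is small.
\item For every $T_0\subseteq T$, the number of aligned groups $H$ with $H\cap T=T_0$ is small.
\end{romanenum}
\end{lemma}
\begin{proof}
Write $S_q=S_q'\times S_q''$, where $S_q'$ is the product of the $S_{p,q}$ with $p\in\{2,3,q\}$. Then $W_q\subseteq S_q''$. A subgroup of $S_q$ is generated by its intersection with $S_q''$ and $3r_0$ further elements. Over all $q$, these elements can be chosen in at most $|R|^{3r_0}$ ways. So in both parts we need only count the intersections with the groups $S_q''$.

For $q\ge5$ we have $S_q''=W_q$, and there is nothing to count. Let $q\le3$. The group $S_q''/W_q$ has order at most $24^t$, so it has $\exp(O(t^2))$ subgroups. This proves (i).

For (ii), it remains to count the subgroups of $S_q''$ that meet $W_q$ in $T_0\cap W_q$ and have a given image $E$ in $S_q''/W_q$. If there are any, they are in bijection with the group of cocycles $Z^1(E,Y)$, where $Y=W_q/(T_0\cap W_q)$. We write $Y$ additively; it has at most $2t$ generators. Let $E_0$ be the kernel of the action of $E$ on $T$. Then $\overline E=E/E_0$ embeds in $(\ZZ/2\ZZ)^t$. Restriction gives a map $Z^1(E,Y)\to\Hom(E_0,Y[12])$. Its target has order $\exp(O(t^2))$ and its kernel is $Z^1(\overline E,Y)$.

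Let $s=\lceil\log\ell\rceil$ and choose $\tau_1,\dots,\tau_s\in\overline E$ independently and uniformly at random. Say that $p$ is \emph{missed} if $\overline E$ acts nontrivially on $T_p$ but every $\tau_i$ acts trivially. Each $p$ is missed with probability at most $2^{-s}$. Taking the expectation of $\sum_{p\text{ missed}}\log|T_p|$, we can fix the $\tau_i$ so that $W'=\prod_{p\text{ missed}}(W_q\cap T_p)$ has order at most $|T|^{2^{-s}}$. For each $\tau\in\overline E$, the operator
\[
\Phi_\tau=(1-\tau)(1+\tau_1)\cdots(1+\tau_s)
\]
kills $T_p$ whenever $p$ is not missed. Indeed, on such a $T_p$ either $\tau$ is trivial or it agrees with some $\tau_i$. Thus $\Phi_\tau Y$ lies in the image of $W'$.

Suppose that a cocycle $z$ vanishes at every $\tau_i$. The relations $\tau_i\tau=\tau\tau_i$ and $\tau^2=1$ give $\tau_iz(\tau)=z(\tau)$ and $\tau z(\tau)=-z(\tau)$. Hence $2^{s+1}z(\tau)=\Phi_\tau z(\tau)$ lies in the image of $W'$. This leaves at most $2^{2t(s+1)}|W'|$ values for $z(\tau)$. Since $\overline E$ has at most $t$ generators,
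\[
\log|Z^1(\overline E,Y)|\le s\log|T|+2t^2(s+1)\log2+2^{-s}t\log|T|=o(L^2/\ell).\qedhere
\]
\end{proof}

\subsection{Counting pairs}
Put $R^1=R\cap\SL_2(\ZZ/M\ZZ)$. Call a subgroup $B\subseteq R^1$ \textsf{large} if its index in $\SL_2(\ZZ/M\ZZ)$ is at most $x$.

\begin{prop}\label{P:container}\leavevmode
\begin{romanenum}
\item There are at most $\exp((\alpha+o(1))\lambda(x))$ large subgroups.
\item Consider the pairs $(\calG,B)$ in which $\calG\subseteq R$ contains the scalars and $B$ is a large normal subgroup of $\calG$. There are at most $\exp((\beta+o(1))\lambda(x))$ of them. At most $\exp((\alpha+o(1))\lambda(x))$ of them have $B=\calG\cap R^1$.
\item For every subgroup $B\subseteq R$, the number of groups $\calG\subseteq R$ that are maximal subject to $[\calG,\calG]\subseteq B\subseteq\calG$ is small.
\end{romanenum}
\end{prop}
\begin{proof}
For $p\ge5$, the group $\SL_2(\ZZ/p^a\ZZ)$ is not solvable and is generated by elements of $p$-power order. So its solvable subgroups have index at least $p$. Hence a large $B$ satisfies
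\[
x\ge[\SL_2(\ZZ/M\ZZ):R^1]\,[R^1:B]\ge[A:A\cap B]\prod_{p\in\calP}p.
\]
That is, $B\cap T=B\cap A$ satisfies \eqref{E:budget}. Part (i) now follows from Proposition \ref{P:flags} and Lemma \ref{L:aligned}(ii).

In (ii), we may conjugate the pair so that $\calG$, and hence $B$, is aligned. Proposition \ref{P:flags} bounds the number of chains $B\cap A\subseteq\calG\cap A$, and the two groups coincide if $B=\calG\cap R^1$. Let $Z$ be the group of scalars in $T$. For $w\in\calG\cap T$ we have $w^2=\det(w)\cdot(w^2/\det w)\in Z(\calG\cap A)$. So $\calG\cap T$ corresponds to a subgroup of the $2$-torsion of $T/Z(\calG\cap A)$. There are $\exp(O(t^2))$ such subgroups. Now apply Lemma \ref{L:aligned}(ii) to $\calG$ and to $B$.

In (iii), after conjugating the pair $(\calG,B)$, it again suffices to count the aligned $\calG$. We claim that
\begin{equation}\label{E:centralizer}
\calG\cap T=\{w\in T:\ [h,w]\in B\text{ for all $q$ and all }h\in(\calG\cap S_q)W_q\}.
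\end{equation}
Since $T$ is abelian, $[h,w]$ depends only on the coset $hT$. Together with $[\calG,\calG]\subseteq B$, this gives the inclusion $\subseteq$. Conversely, let $w$ lie in the right side. The groups $\calG\cap S_q$ generate $\calG$, the group $B$ is normal in $\calG$, and $[hh',w]=h[h',w]h^{-1}[h,w]$. So $[h,w]\in B$ for all $h\in\calG$. It follows that $w$ normalizes $B$ and that $\langle\calG,w\rangle/B$ is abelian. Maximality gives $w\in\calG$, which proves \eqref{E:centralizer}.

By \eqref{E:centralizer} and Lemma \ref{L:aligned}(i), the number of possibilities for $\calG\cap T$ is small. Lemma \ref{L:aligned}(ii) finishes the proof.
\end{proof}

\section{The Number of Families}\label{S:count}

\begin{proof}[Proof of Theorem \ref{T:count}]
We have $\lambda(115(g+1))\sim\lambda(g)$. By \eqref{E:genus}, both versions of the theorem therefore follow from the same formulas for the objects of index at most $x$.

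\emph{Upper bounds.} By Lemma \ref{L:container}, a family of index at most $x$ is determined by a pair $(\calG(M),B(M))$ in one of $x^{O(1)}$ containers, with $M\le24c_0x$ and $B(M)$ large. Proposition \ref{P:container}(ii) gives the bound for $F$. It also gives the bound for $F_{\rm agr}$, since an agreeable $\calG$ is a member of $\scrF(\calG,\calG\cap\SL_2(\Zhat))$. If the family is maximal, then $\calG(M)$ is maximal in the sense of Proposition \ref{P:container}(iii). So parts (i) and (iii) give the bound for $F_{\max}$. Finally, $F_\CC\le F_{\max}$ by Lemma \ref{L:cover}.

\emph{Lower bounds.} Let $\kappa\in\{1,3/4\}$ and put
\[
\sigma=\sqrt{1+1/\kappa}-1,\quad\rho=\frac1{2+\sigma},\quad y=L^{1/(1-\rho)},\quad t=\Big\lfloor\frac{L}{(1+\sigma\rho)\log 2y}\Big\rfloor,\quad k=\lfloor\sigma t\rfloor.
\]
For large $x$ there is a prime $q$ between $y^\rho/\log y$ and $2y^\rho/\log y$ such that at least $y/(2q\log y)$ primes up to $y$ are congruent to $1$ modulo $q$. Otherwise the error terms for these moduli would add up to $\gg y/(\log y)^2$, contradicting the Bombieri--Vinogradov theorem because $\rho<1/2$. Since $y/(2q\log y)\ge L/4\ge t$, we can take $N$ to be a product of $t$ such primes.

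Consider the groups $\calG_V$ of \S\ref{SS:example} with $V$ of codimension $k$. By \eqref{E:index}, their index is at most $y^{\rho\sigma t}(2y)^t\le x$. There are at least $q^{k(t-k)}$ subspaces $V$, and each lies in at least $q^{\lfloor k^2/4\rfloor}$ subspaces $V'$. Take $\kappa=1$ when counting subspaces and $\kappa=3/4$ when counting flags. In either case, the logarithm of our lower bound is asymptotic to
\[
\sigma(1-\kappa\sigma)t^2\rho\log y\sim\frac{\sigma(1-\kappa\sigma)\rho(1-\rho)}{(1+\sigma\rho)^2}\lambda(x)=\frac{\sigma(1-\kappa\sigma)}{4(1+\sigma)}\lambda(x)=c(\kappa)\lambda(x).
\]
Each group $\calG_V$ and each pair $(\calG_{V'},B_V)$ has at most $x$ conjugates. This proves the lower bounds for $F_{\rm agr}$ and $F$.

To treat $F_\CC$, and with it $F_{\max}$, we show that each isomorphism class contains at most $2^t$ of the complex curves $X_V=X_{\calG_V}(\CC)$. The map $X_V\to X_0(N)$ is Galois with group $E_V\cong\FF_q^t/V$. For large squarefree $N$, the group $\Aut X_0(N)$ is the Atkin--Lehner group, of order $2^t$ \cite{Ogg}. If $E_V$ were not a Sylow $q$-subgroup of $\Aut X_V$, then its normalizer would induce an automorphism of order $q$ of $X_0(N)$. So $E_V$ is a Sylow subgroup.

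Consequently, if $X_V\cong X_W$, there is an isomorphism carrying $E_V$ to $E_W$. It lies over an automorphism $w$ of $X_0(N)$. The pair $(V,w)$ determines the Galois cover $X_W\to X_0(N)$ up to isomorphism. Hence it determines the function field of $X_W$ inside that of $X_1(N)$, and so it determines $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:simple}]
The first statement follows from Lemma \ref{L:cover} and Theorem \ref{T:count}. For the second, some genus $g'\le g$ accounts for at least $F_\CC(g)/(g+1)=\exp((\alpha+o(1))\lambda(g))$ isomorphism classes. As $g\to\infty$ we must have $g'\to\infty$, and then $\lambda(g')\le\lambda(g)$.
\end{proof}

\section{Constructing Abelian Number Fields}\label{S:fields}

\subsection{Jacobi sums}
Let $\mu$ be a finite cyclic group, and let $v\mapsto\bar v$ be the involution of $\ZZ[\mu]$ induced by inversion. We use the following special case of the main result of Lenstra and Silverberg.

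\begin{thm}[\cite{LS}]\label{T:LS}
There is a deterministic polynomial time algorithm which, given a $\ZZ$-basis of the ideal $v\ZZ[\mu]$ and the element $v\bar v$ for an unknown non-zero-divisor $v\in\ZZ[\mu]$, finds a generator $v'$ of this ideal with $v'\bar v'=v\bar v$.
\end{thm}

The quotient $e=v'/v\in\ZZ[\mu]$ satisfies $e\bar e=1$, so the squares of its coefficients add up to $1$. Thus $v'=\pm[c]v$ for some $c\in\mu$.

\begin{lemma}\label{L:jacobi}
Let $p=df+1$ be an odd prime, and suppose that the subgroup $\mu\subseteq\FF_p^\times$ of order $d$ is given as a list. The Jacobi sum $\sum_{u\ne0,1}\chi(u)\chi'(1-u)$ of two nontrivial characters of the form $u\mapsto\omega(u^f)$, with $\omega$ a character of $\mu$, can be computed deterministically in time polynomial in $d$ and $\log p$.
\end{lemma}
\begin{proof}
After replacing $d$ by a divisor, we may write $\chi(u)=\omega_0(u^{if})$ and $\chi'(u)=\omega_0(u^{jf})$, where $\omega_0$ is faithful and $\gcd(i,j,d)=1$. In $\calO=\ZZ[\mu]$, put
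\[
v=f\sum_{c\in\mu}[c]-\sum_{u\ne0,1}[u^{if}(1-u)^{jf}].
\]
The Jacobi sum is $-\omega_0(v)$, so it suffices to find $v$. The augmentation of $v$ is $1$. For a nontrivial character $\omega$ of $\mu$, the characters $\omega^i$ and $\omega^j$ are not both trivial. The standard evaluations of Jacobi sums give $|\omega(v)|^2=p$ if $\omega^i$, $\omega^j$ and $\omega^{i+j}$ are all nontrivial, and $\omega(v)=\pm1$ otherwise. So $v$ is not a zero divisor, and we can compute $v\bar v$ by Fourier inversion.

The index of $v\calO$ is a power of $p$. Moreover $\calO\otimes\ZZ_p\cong\ZZ_p^d$, and each coordinate of $v$ divides $p$. Hence $v\calO$ is the intersection of the kernels of those homomorphisms $\phi_k\colon\calO\to\FF_p$, $[c]\mapsto c^k$, that kill $v$. Let $i',j'\in[0,d)$ be the residues of $ki$ and $kj$ modulo $d$. If $i'j'=0$ or $i'+j'=d$, then $\phi_k(v)=\pm1$. Otherwise
\[
\phi_k(v)=-\sum_{u\in\FF_p}u^{i'f}(1-u)^{j'f}=\pm\binom{j'f}{p-1-i'f},
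\]
which vanishes in $\FF_p$ exactly when $i'+j'<d$. So we can compute a basis of $v\calO$.

Theorem \ref{T:LS} now gives $\pm[c]v$ for some $c\in\mu$. The sign is its augmentation. To find $c$, use the homomorphism $\pi\colon\calO\to\mu$ given by $\sum n_a[a]\mapsto\prod a^{n_a}$. We have $\pi([c]v)=c\,\pi(v)$ because $v$ has augmentation $1$, and $\pi(v)=(-1)^{(i+j+1)f}$ by Wilson's theorem.
\end{proof}

\subsection{Multiplication tables}\label{SS:tables}
Suppose that we are given $N$ in factored form, generators $u_1,\dots,u_s$ of $U=(\ZZ/N\ZZ)^\times$, and an integer $e\ge1$. We first note that one can compute in $U/U^e$ in time polynomial in $e$, $s$ and $\log N$.

For odd $p^a\|N$, put $d=\gcd(e,\varphi(p^a))$. The map $u\mapsto u^{\varphi(p^a)/d}$ identifies $(\ZZ/p^a\ZZ)^\times$ modulo $e$-th powers with the subgroup of order $d$, which we can list using the $u_i$. For $p=2$, it suffices to work modulo a power of $2$ that is at most $4e$. This gives explicit coordinates on $U/U^e$. Linear algebra over $\ZZ$ then finds the relations among the $u_i$ in $U/U^e$, and expresses any given element in terms of them.

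\begin{prop}\label{P:field}
Let $\psi\colon U\to D$ be a surjective homomorphism, given by the multiplication table of $D$ and the values $\psi(u_i)$. Let $K\subseteq\QQ(\zeta_N)$ be the fixed field of $\ker\psi$. In deterministic time polynomial in $|D|$, $s$ and $\log N$, one can compute the multiplication table of a $\QQ$-basis $(\theta_a)_{a\in D}$ of $K$ that satisfies $\sigma_u(\theta_a)=\theta_{\psi(u)a}$.
\end{prop}
\begin{proof}
Taking $e=|D|$ above, we can evaluate $\psi$ anywhere. Write $\psi=\prod_{p\mid N}\psi_p$ by the Chinese remainder theorem. For each $p$, let $b\ge1$ be least such that $\psi_p$ factors through $(\ZZ/p^b\ZZ)^\times$, and put
\[
\eta_p=\sum_{u\in(\ZZ/p^b\ZZ)^\times}\sigma_u(\zeta_p+\zeta_{p^2}+\dots+\zeta_{p^b})\,[\psi_p(u)]\ \in\ \QQ(\zeta_N)[D].
\]
Let $\omega$ be a character of $D$ such that $\omega\circ\psi_p$ has conductor $p^j$. Only the term $\zeta_{p^{\max(j,1)}}$ contributes to $\omega(\eta_p)$, and it gives a nonzero multiple of a nonzero Gauss sum. So $\eta_p$ is a unit.

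Write $\eta=\prod_p\eta_p=\sum_a\theta_a[a]$. We have $\sigma_u(\eta)=[\psi(u)]^{-1}\eta$, that is, $\sigma_u(\theta_a)=\theta_{\psi(u)a}$. In particular $\theta_a\in K$. A rational relation $\sum c_a\theta_a=0$, together with its conjugates, gives $\eta\sum c_a[a^{-1}]=0$ and is therefore trivial. Hence the $\theta_a$ form a basis of $K$.

Let $\delta$ be the map of group rings induced by the diagonal $D\to D\times D$. Put $J_p=(\eta_p\otimes\eta_p)\delta(\eta_p)^{-1}$. It is Galois invariant, so it lies in $\QQ[D\times D]$. With $J=\prod_pJ_p=\sum J_{a,b}[(a,b)]$, we have $\eta\otimes\eta=J\delta(\eta)$. This says that
\[
\theta_a\theta_b=\sum_{c\in D}J_{ac^{-1},bc^{-1}}\theta_c.
\]
There are at most $\log_2N$ factors $J_p$, so it suffices to compute each in polynomial time.

If $p$ divides $2|D|$, then $p^b\le4|D|^2$ and we compute $J_p$ directly. Otherwise $b=1$. Evaluate $J_p$ at a character of $D\times D$, and let $\chi,\chi'$ be the two resulting characters of $\FF_p^\times$. The value is $\tau(\chi)\tau(\chi')/\tau(\chi\chi')$, where $\tau(\chi)=\sum_{u\ne0}\chi(u)\zeta_p^u$. It equals $-1$ if $\chi$ or $\chi'$ is trivial, and $-\chi(-1)p$ if $\chi'=\chi^{-1}\ne1$. In the remaining cases it is a Jacobi sum, which Lemma \ref{L:jacobi} computes with $d=\gcd(|D|,p-1)$. Fourier inversion gives $J_p$.
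\end{proof}

\section{The Algorithms}\label{S:algorithm}

\subsection{Computing a model}
We recall some facts from \cite[\S\S4--5]{Z1} and \cite[\S2]{Kar}. The group $\GL_2(\ZZ/N\ZZ)$ has a right action $*$ on the space $M_k(\Gamma(N),\QQ(\zeta_N))$ of modular forms with Fourier coefficients in $\QQ(\zeta_N)$. It extends the slash action, and $(cf)*h=\sigma_{\det h}(c)(f*h)$ for $c\in\QQ(\zeta_N)$. Let $M_{24,G}$ be the $\QQ$-space of $G$-invariants in weight $24$. It is the space of sections of a line bundle on $X_G$ of degree $2n$, where $n$ is the index of $G$. By \eqref{E:genus} we have $2n\ge2g_G+2$. So a basis of $M_{24,G}$ embeds $X_G$ in $\PP^{2n-g_G}$, and the ideal of the image is generated by quadrics \cite{SD}.

For $m\ge3$, there are weight one Eisenstein series $E_v$ of level $m$, indexed by $v\in(\ZZ/m\ZZ)^2$. They have explicit Fourier expansions over $\QQ(\zeta_m)$ and satisfy $E_v*h=E_{vh}$. By a theorem of Khuri-Makdisi \cite{KM}, in the form given in \cite[\S4]{Z1}, the products of $24$ of them span $\mathcal M:=M_{24}(\Gamma(m),\QQ(\zeta_m))$ over $\QQ(\zeta_m)$.

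\begin{algorithm}\label{A:model}
The input is as in Theorem \ref{T:model}. If $3\nmid N$, replace $N$ by $3N$ and $G$ by $G\times\GL_2(\FF_3)$. Put $B=G\cap\SL_2(\ZZ/N\ZZ)$, $U=(\ZZ/N\ZZ)^\times$ and $u_i=\det h_i$.
\begin{romanenum}
\item For every $m\le345c_0(g+1)$ with $3\mid m\mid N$, do the following. Put $e=|\GL_2(\ZZ/m\ZZ)|$ and find a basis of the lattice of $(a_i)\in\ZZ^s$ with $\prod u_i^{a_i}\in U^e$. Compute $B(m)$ as the group generated by $[G(m),G(m)]$ and the corresponding products $\prod h_i^{a_i}$. Then fix an $m$ for which $B(m)$ has the largest index in $\SL_2(\ZZ/m\ZZ)$.
\item Let $D=G(m)/B(m)$, and let $\psi\colon U\cong G/B\to D$ be the natural map. Construct $K$ and its basis $(\theta_a)$ by Proposition \ref{P:field}. Find a primitive $m$-th root of unity in $K$, and identify it with $\zeta_m$.
\item For every $a\in D$ and every product $f$ of $24$ series $E_v$, compute the first $4m^3+1$ Fourier coefficients of
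\[
\sum_{h\in G(m)}\theta_{\bar ha}\,(f*h),
\]
where $\bar h$ is the class of $h$ in $D$.
\item Choose a basis $f_0,\dots,f_r$ of the $\QQ$-span of these forms with $f_0=\Delta^2$ and $f_1=j\Delta^2$, where $\Delta$ is the discriminant form. Output a basis of the quadratic relations over $\QQ$ among the $f_i$.
\end{romanenum}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{T:model}]
We first check step (i). Modulo commutators, every element of $B$ is a product $\prod h_i^{a_i}$ with $(a_i)$ in the lattice. Conversely, let $h\in G$ have determinant $u^e$, and choose $h'\in G$ of determinant $u$. Then $hh'^{-e}$ lies in $B$ and is congruent to $h$ modulo $m$. So $B(m)$ is computed correctly. The level of $B$ divides $N$ and is at most $115c_0(g+1)$. Hence the largest index that occurs is $n$, and the chosen $m$ is a multiple of the level of $B$.

Let $G_1$ be the kernel of $G\to G(m)$. Then $\ker\psi=\det G_1$, and in particular $\zeta_m\in K$. The root of unity found in step (ii) becomes $\zeta_m$ after the embedding $K\subseteq\CC$ is changed by an automorphism. This preserves the conclusions of Proposition \ref{P:field}, because $K/\QQ$ is abelian.

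Since the level of $B$ divides $m$, the space $M_{24,G}$ lies in $\mathcal M\otimes_{\QQ(\zeta_m)}\QQ(\zeta_N)$. The group $G_1$ acts only on the second factor, with fixed field $K$. Therefore
\[
M_{24,G}=(\mathcal M\otimes_{\QQ(\zeta_m)}K)^{G(m)},
\]
and this space is spanned by the traces in step (iii). By the valence formula, a form of weight at most $48$ on $\Gamma(m)$ is determined by its first $4m^3+1$ coefficients. So the truncated expansions detect exactly the linear and quadratic relations, and the output is correct.

It remains to bound the running time. We have $m=O(g+1)$ and $|D|\le m^4$. All computations in $\GL_2(\ZZ/m\ZZ)$ can be done by listing elements, and the lattices in step (i) are found as in \S\ref{SS:tables}. Step (ii) uses Proposition \ref{P:field} and polynomial time factorization over number fields \cite{Len}. Steps (iii) and (iv) are linear algebra on polynomially many vectors of polynomial size.
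\end{proof}

\subsection{Listing the maximal families}

\begin{proof}[Proof of Theorem \ref{T:list}]
Let $x=115(g+1)$. We run through all $m\le c_0x$ and all containers $R$ of modulus $M=24m$. The containers are found in polynomial time in $x$ by trying all $r_0$-tuples of generators. For each $R$ we proceed as follows.

First, list the large subgroups $B\subseteq R^1$ by passing repeatedly to maximal subgroups, discarding groups that are not large and removing repetitions with a sorted table. The maximal subgroups of a solvable group $H$ can be listed in time polynomial in $|H|$. Indeed, there are at most $|H|$ of them \cite{Wall}, each complements a factor of a fixed chief series, and these complements are the solutions of linear systems over prime fields.

Next, for each $B$, list the maximal abelian subgroups $\calG/B$ of $N_R(B)/B$. They are the maximal cliques of the commuting graph of this group, so they can be listed in polynomial time per subgroup \cite{TIAS}. By Proposition \ref{P:container}(i) and (iii), the total time so far is $\exp((\alpha+o(1))\lambda(x))$. It suffices to treat each resulting pair in time polynomial in $x$.

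Keep the pair if $B$ contains $-I$ and has level $m$ and genus at most $g$, and if $\calG$ has full determinant and is maximal in $\GL_2(\ZZ/M\ZZ)$ subject to $[\calG,\calG]\subseteq B$. The preimage of $\calG$ in $\GL_2(\Zhat)$ is then agreeable, as in Lemma \ref{L:cover}. By Lemma \ref{L:container}, every maximal family of genus at most $g$ arises from a pair that is kept.

We must decide whether the pair gives a nonempty family. Put $D=\calG/B$. The members of the family correspond to the continuous homomorphisms $\psi\colon\Zhat^\times\to D$ with $\det\psi(u)\equiv u\pmod M$. The member attached to $\psi$ consists of the $h\in\GL_2(\Zhat)$ whose reduction modulo $M$ lies in the coset $\psi(\det h)$. If some $\psi$ exists, we may make it trivial on $\prod_{p\nmid M}\ZZ_p^\times$. It then factors through $(\ZZ/M|D|\ZZ)^\times$, since $4\mid M$. Write this group as a product of cyclic groups. For each generator $u$, search $D$ for an element of determinant $u$ whose order divides that of $u$. This either shows that the family is empty or produces a member of level at most $M^5$, to which we apply Theorem \ref{T:model}.

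Finally, remove conjugate pairs by sorting on the lexicographically least conjugate of each pair in $\GL_2(\ZZ/M\ZZ)$.
\end{proof}

\subsection{The role of the factorization}
The reduction below is modelled on the power residue cryptosystems of Goldwasser--Micali and Benaloh, in which a character of a secret modulus is specified by public data.

\begin{proof}[Proof of Proposition \ref{P:hard}]
Let $N=p_1p_2$ with $p_1\equiv1$ and $p_2\equiv2\pmod3$. We may assume that $p_1,p_2>7$. The cubes have index $3$ in $U=(\ZZ/N\ZZ)^\times$. Choose $y,u_1,\dots,u_s\in U$ at random, with $s=\lceil\log_2N\rceil+2$. With probability at least $1/2$, the element $y$ is not a cube and the $u_i$ generate $U$. Assume that this happens. (If a run exceeds its time bound or produces no factor, we start again.)

Let $\chi_7$ be a cubic character modulo $7$. Let $\chi$ be the cubic character of $U$ with $\chi(y)=\chi_7(3)$; it has conductor $p_1$. Define
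\[
G=\Big\{\big(h,\begin{psmallmatrix}a&b\\0&d\end{psmallmatrix}\big)\in\GL_2(\ZZ/N\ZZ)\times\GL_2(\FF_7):\ \chi(\det h)=\chi_7(a)\Big\}.
\]
We can write down generators of $G$ without knowing $p_1$. Take the two elementary matrices and the $\diag(1,u_i^3)$ in the first factor, the upper triangular matrices with $a=\pm1$ in the second factor, and the element $(\diag(1,y),\diag(3,1))$. The group $G$ has full determinant and contains $-I$. Its congruence subgroup is $\pm\Gamma_1(7)$, of genus $0$ and index $24$.

The curve $X_G$ is the twist by $\chi^{\pm1}$ of a cyclic cubic cover of $X_0(7)$ of level $7$. The deck group permutes the three cusps above each cusp of $X_0(7)$ simply transitively, and the cusps of the untwisted cover are defined over $\QQ(\zeta_7)$. So the residue field of each cusp of $X_G$ is the cubic field cut out by some $\chi\chi_7^i$. It is totally ramified at $p_1$ and unramified at $p_2$.

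Apply the hypothetical algorithm to $G$. It returns a curve in $\PP^r$ with $r\le48$ whose cusps lie on $x_0=0$. By elimination in a bounded number of variables and factorization over $\QQ$, we find in polynomial time the residue fields of the boundedly many points on this hyperplane. We try each cubic field among them. Suppose that it comes from a cusp and is defined by $z^3+az+b\in\ZZ[z]$.

A prime $p\ge5$ is totally ramified in this field if and only if $3\nmid v_p(b)$ and $3v_p(a)\ge2v_p(b)$. Indeed, these conditions say that the Newton polygon is a single segment of nonintegral slope, and a nonzero element of trace zero in a totally and tamely ramified cubic extension of $\QQ_p$ has nonintegral valuation. Hence one of $a$ and $b$ has different valuations at $p_1$ and $p_2$. Dividing it by the largest possible power of $N$ and taking the greatest common divisor with $N$ gives $p_1$ or $p_2$.
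\end{proof}

\end{document}
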